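\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}
\title{{\sc Link surgery in 3-manifolds and opposite vanishing cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fintushel--Stern's knot and link surgeries can be performed with a link $L$ in any closed oriented 3-manifold $M$.
We show that, in the presence of two parallel vanishing cycles of opposite signs, the result depends on little more than the homotopy class of $L$.
Homotopic knots in a mod 2 homology sphere give diffeomorphic 4-manifolds.
For links of two or more components in an arbitrary $M$, the diffeomorphism type is determined by the homotopy class and one element of $H_1(M,L;\Z_2)$, and this element cannot be omitted.
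As an application, all Scharlemann manifolds arising from iterated Dehn surgeries and homotopies are standard.
\end{abstract}

\section{Introduction.}
\subsection{Knot surgery.}
Let $T$ be a torus with trivial normal bundle in an oriented 4-manifold $X$.
Fix a basis $\alpha,\beta,\lambda$ of $H_1(\partial\nu(T))$, with $\lambda$ the normal circle.
Throughout, $M$ is a closed connected oriented 3-manifold.
For an oriented knot $K\subset M$ put $E(K)=M-\nu(K)$ and
$$X(M,K)=[X-\nu(T)]\cup[E(K)\times S^1],$$
where the meridian, the $S^1$ factor and a longitude are glued to $\alpha$, $\beta$ and $\lambda$.
For $M=S^3$ this is the knot surgery of \cite{FS}.

A {\it vanishing disk} of $T$ is a properly embedded disk in $X-\nu(T)$ which is bounded by a straight circle in the class $\alpha$, and whose normal framing differs from the translation invariant one by $\pm1$.
We call this number its {\it sign}.
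An {\it opposite pair} consists of two disjoint vanishing disks of opposite signs.
The fiber of $S^2\times S^2=\overline{C}\cup C$, the double of the cusp neighborhood, has an opposite pair.

Tange's main theorem \cite{T} states that knot surgery along this fiber returns $S^2\times S^2$ for every knot in $S^3$.
The trefoil had been treated in \cite{A2}.
Tange also asserts the corresponding statement for elliptic fibrations with an opposite pair.
Akbulut \cite{A3} gave another approach, through the criterion that knot surgery is trivial if $\alpha$ bounds a $0$-framed disk.
These results concern knots in $S^3$.
We ask what the surgery remembers in a general 3-manifold.

A link $L'$ homotopic to $L$ is obtained from $L$ by crossing changes along disjoint arcs $f_1,\dots,f_s$ with ends on $L$.
We put
$$\theta=[f_1]+\dots+[f_s]\in H_1(M,L;\Z_2).$$

\begin{theorem}\label{knots}
Suppose that $T$ has an opposite pair, and let $K'$ be homotopic to $K$ in $M$.
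\begin{enumerate}
\item[(1)] If $[K]$ generates $H_1(M;\Z_2)$, for example if $M$ is a mod 2 homology sphere, then $X(M,K')$ is diffeomorphic to $X(M,K)$.
\item[(2)] If $H_1(M,K;\Z_2)\cong\Z_2$, then the diffeomorphism type of $X(M,K')$ depends only on $\theta$.
\end{enumerate}
\end{theorem}

Tange's theorem is the case $M=S^3$, $X=S^2\times S^2$.
The proof below does not use it.

\subsection{Link surgery.}
Let $L=K_1\cup\dots\cup K_n\subset M$, and let $T_i\subset X_i$ be tori as above.
Gluing $X_i-\nu(T_i)$ to the $i$-th boundary component of $E(L)\times S^1$ gives the link surgery $X(M,L)$.

\begin{theorem}\label{links}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $n\ge2$, the torus $T_1$ has an opposite pair, and every other $T_i$ has two disjoint vanishing disks of any signs.
\item[(b)] $n=1$ and $T_1$ has three disjoint vanishing disks, not all of the same sign.
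\end{enumerate}
Then for every $M$ and $L$, the diffeomorphism type of $X(M,L')$, for $L'$ homotopic to $L$, depends only on $\theta$.
\end{theorem}

In both theorems the diffeomorphisms are the identity outside a neighborhood of the inserted piece and the vanishing disks.

If $M$ is a mod 2 homology sphere, $\theta$ records exactly the change of the parities
$$p_i(L)=\sum_{j\ne i}lk(K_i,K_j)\pmod 2 .$$
These parities appear in the classification in \cite{T} of the link surgeries with $M=S^3$ and all $X_i=S^2\times S^2$.
By (a), one such summand is enough, and the others may be the elliptic surfaces $E(k)$.

The class $\theta$ is a real obstruction.
Let $Z(M,L)$ be the link surgery in which every $X_i$ is $T^2\times D^2$ with two 2-handles attached along parallel copies of $\alpha$, with framings $1$ and $-1$.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(1)] Let $L,L'$ be homotopic links in a mod 2 homology sphere $M$.
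There is a diffeomorphism $Z(M,L)\to Z(M,L')$ preserving the numbering of the boundary components if and only if $p_i(L)=p_i(L')$ for all $i$.
\item[(2)] The manifolds $Z(\mathbb{R}P^3,K)$ with $K$ null-homotopic have exactly two diffeomorphism types.
\end{enumerate}
\end{theorem}

One case of the general statement is not settled here: a knot with only an opposite pair and $\dim H_1(M,K;\Z_2)\ge2$ (Question~\ref{q1}).

\subsection{Scharlemann's manifolds.}
For a knot $\gamma$ in a closed oriented 3-manifold $Y$, let $B^0(Y,\gamma)$ and $B^1(Y,\gamma)$ be the two surgeries of $Y\times S^1$ along $\gamma\times\{\mathrm{pt}\}$.
Scharlemann \cite{Sc} introduced them for the Poincar\'e sphere, and Akbulut \cite{A1} showed that the original example is standard.
The dual knot of a $\pm1$-surgery on a knot in $S^3$ is treated in \cite{T,A3}.

We call $(Y,\gamma)$ {\it elementary} if it is obtained from the unknot in $S^3$ by finitely many steps of two kinds: a homotopy of the knot, or a Dehn surgery of any slope on the knot, which is then replaced by the core of the new solid torus.

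\begin{theorem}\label{scha}
If $(Y,\gamma)$ is elementary, then each of $B^0(Y,\gamma)$ and $B^1(Y,\gamma)$ is diffeomorphic to $S^3\times S^1\#S^2\times S^2$ or to $S^3\times S^1\#\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$.
\end{theorem}

The main step is the following.
An opposite pair allows two parallel strands to pass, as a band, through themselves (Lemma~\ref{band}).
We show that such moves generate Habiro's $C_3$-move (Proposition~\ref{c3}).
What remains is a functional equation on $\pi_1(M)$.

Lemma~\ref{band} is a relative form of Akbulut's criterion.
It is also close to the observation of Naylor and Schwartz \cite{NS} that a Gluck twist is determined by a stabilization of the sphere and the compressing curve.
The commutator arguments are modelled on Milnor's link groups \cite{Mi} and on the Engel relations of Freedman and Krushkal \cite{FK}.

\section{The logarithmic transformation.}
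\subsection{Gompf's lemma.}
We need Lemma 2.2 of \cite{G} in relative form, so we recall the proof.

\begin{lemma}\label{gompf}
Let $W$ be a 4-manifold with a boundary component $T^3$.
Suppose that a straight circle $\alpha\subset T^3$ bounds a disk $D\subset W$ of framing $\pm1$.
Then every automorphism $v\mapsto v+u(v)\alpha$ of $T^3$, with $u\in H^1(T^3)$ and $u(\alpha)=0$, extends to a diffeomorphism of $W$ supported near $T^3\cup D$.
\end{lemma}

\begin{proof}
Regard $T^3$ as a trivial circle bundle over $T^2$ with fiber $\alpha$.
The automorphism is isotopic to a gauge transformation which is the identity near $\partial D$.
It therefore extends over $T^3\times[0,1]\cup\nu(D)$.
The new boundary is a circle bundle over $T^2$ of Euler number $\pm1$, and the extension acts on it as a gauge transformation.

On such a bundle every gauge transformation is isotopic to the identity.
Indeed, the horizontal lift of a loop of translations of $T^2$ ends at a gauge transformation whose class in $H^1(T^2)$ is dual to the loop.
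Insert this isotopy in a collar.
\end{proof}

In particular, when vanishing disks exist, $X(M,L)$ does not depend on the choice of longitudes.
This is the one strand twist of \cite{T}.

\subsection{Three strand twist.}\label{three}
A {\it box} for $L$ is an embedded $D^2\times[0,1]\subset M$ which meets $L$ in vertical strands.
We modify $L$ by inserting pure braids in boxes.

Let $c$ be the boundary of the middle cross-section of a box.
Suppose that the strands are assigned disjoint vanishing disks, belonging to the tori of their components, of signs $\epsilon_1,\dots,\epsilon_r$.
After an isotopy of the gluing maps, these disks are bounded by the meridians of the strands in the cross-section.
The normal bundle of the punctured cross-section in $E(L)\times S^1$ is framed by the vertical direction and the $S^1$ direction.
Hence
\begin{equation}\label{disk}
c\times\{\mathrm{pt}\}\ \text{ bounds an embedded disk of framing }\ \epsilon_1+\dots+\epsilon_r .
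\end{equation}

The next lemma is the method of \cite{T}.

\begin{lemma}\label{triple}
If the three strands of a box can be assigned disjoint vanishing disks, not all of the same sign, then inserting a full twist does not change $X(M,L)$.
\end{lemma}

\begin{proof}
The full twist is a $\pm1$-surgery on $c$, so it changes $X(M,L)$ by a logarithmic transformation on $c\times S^1$ in the direction $c$.
The disk (\ref{disk}) has framing $\pm1$.
Apply Lemma~\ref{gompf} to the exterior of $c\times S^1$.
\end{proof}

\begin{remark}
{\normalfont
An opposite pair $D_\pm$ alone does not supply three disks.
The second homology of a neighborhood of $\partial\nu(T)\cup D_+\cup D_-$ is spanned by tori in $\partial\nu(T)$ and the sphere $D_+-D_-$, and its intersection form is zero.
So two disks in it bounded by parallel copies of $\alpha$ have odd framings $f,f'$ and intersection number $(f+f')/2$.
Three such disks are never disjoint.
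This is why Theorem~\ref{knots} needs a different move.}
\end{remark}

\subsection{Band moves.}
A {\it band} is a box with two strands, oriented in any way.
A {\it band move} is one of the following:
\begin{itemize}
\item a {\it 4-move}, which adds two full twists to a band;
\item a {\it self-crossing}, which passes one part of a band through another part of the same band.
\end{itemize}

\begin{lemma}\label{band}
If the two strands of a band can be assigned disjoint vanishing disks of opposite signs, then band moves on it do not change $X(M,L)$.
\end{lemma}

\begin{proof}
Let $e,e':D^2\times[0,1]\to M$ be the band before and after the move.
They agree near the ends.
Choose a compact 3-manifold $N\subset M$ which contains the move, meets $L$ only in the band, and in which $e$ and $e'$ are properly embedded.
Put $N_e=N-e(\operatorname{int}D^2\times[0,1])$.
Then $N_e\times S^1\subset X(M,L)$, and the closure $R$ of its complement is canonically the same for $e$ and $e'$.

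By (\ref{disk}), $c\times\{\mathrm{pt}\}$ bounds a $0$-framed disk $\Delta\subset R$.
Thus
$$X(M,L)=V_e\cup(R-\nu(\Delta)),$$
where $V_e$ is $N_e\times S^1$ with a 2-handle attached along $c\times\{\mathrm{pt}\}$ with the product framing.
We may regard this handle as $(e\times\mathrm{id})(D^2\times Q)$ for a rectangle $Q\subset[0,1]\times S^1$.

Take $Q$ so large that its complement consists of two thin boundary collars and a thin strip joining them.
Then $V_e$ is obtained from $N\times S^1$ by removing two collar pieces, which are the same for $e$ and $e'$, and the 4-dimensional 1-handle
$$(e\times\mathrm{id})(D^2\times[\delta,1-\delta]\times[-\eta,\eta]).$$
The 1-handles for $e$ and $e'$ are isotopic relative to their ends.
For a self-crossing, push one of the two parts in the $S^1$ direction while it passes.
For a 4-move, use $\pi_1(SO(3))=\Z_2$.

Isotopy extension gives a diffeomorphism $V_e\to V_{e'}$ which is the canonical identification on the boundary.
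It extends by the identity over $R-\nu(\Delta)$.
\end{proof}

\section{The knot surgery.}
\subsection{Braids and claspers.}
Let $A_{ij}$ be the usual generators of the pure braid group, and write $\Gamma_k$ for lower central subgroups.
In a box with strands $0,1,\dots,r$, the braids in which only the strand $0$ moves form a free group on $x_i=A_{0i}$.
The product $x_ix_{i+1}$ is the loop around the strands $i$ and $i+1$.
We put $[x,y]=xyx^{-1}y^{-1}$.

On three strands the full twist $\tau=A_{12}x_1x_2$ is central.
Modulo 4-moves the three generators are involutions, and so
\begin{equation}\label{pauli}
[x_1,x_2]\equiv(x_1x_2)^2\equiv\tau^2,\qquad (x_1x_2)^4\equiv1 .
\end{equation}
The second relation holds because $(x_1x_2)^2$ is both centralized and inverted by $x_1$.
If two of the three strands are joined by a cap just above the box, an isotopy removes $\tau$.
In that position, therefore, 4-moves remove the Borromean braid $[x_1,x_2]$.

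A {\it clasp} is a band sum of a strand with a meridian of a strand; this is a crossing change.
We call its band the {\it finger}, and the core of the finger its {\it path}.
We use the following results of Habiro \cite[Sections 3--5 and 7]{H}, which hold for links and string links.

\begin{enumerate}
\item[(H1)] $C_k$-equivalence is generated by the {\it $C_k$-move}, the insertion of
$$b_k=[\dots[[x_1,x_2],x_3],\dots,x_k].$$
This move is a surgery on a simple tree clasper with $k+1$ leaves, a {\it $C_k$-tree}.
Any $C_k$-equivalence is realized by disjoint $C_k$-trees.
For $k\ge2$ the move can also be described as adding two clasps of opposite signs, with equally twisted fingers, whose paths differ by a $(k-1)$-fold commutator of meridians.
\item[(H2)] Up to $C_{k+1}$-equivalence, surgery on disjoint $C_k$-trees depends only on the homotopy classes of the trees, with leaves free to slide along the link, and on a sign for each tree.
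Two homotopic trees of opposite signs cancel.
\item[(H3)] String links modulo $C_{k+1}$-equivalence form a group, in which the $C_k$-trivial string links are central.
Pure braids in $\Gamma_k$ are $C_k$-trivial.
\end{enumerate}

\subsection{Band moves generate the $C_3$-move.}
\begin{proposition}\label{c3}
The $C_3$-move is a composite of band moves made inside its box.
\end{proposition}

\begin{proof}
{\it Step 1. The $C_3$-move is a composite of band moves and $C_4$-moves.}

We work in the group of 4-string links modulo these moves.
Let $H(a,b\,|\,u,v)$ be the central element given by a $C_3$-tree with one adjacent pair of leaves on the strings $a,b$ and the other on $u,v$.
Repeated strings are allowed.
By (H2) it is well defined up to sign.
Since $b_3^2\equiv[[x_1,x_2],x_3^2]$ modulo $\Gamma_4$, we have $2H=0$, and signs can be ignored.

We first show that
\begin{equation}\label{degenerate}
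H(u,a\,|\,a,v)=0 .
\end{equation}
Take a smaller box whose strands $1,2$ lie on $u,v$, and whose strands $0,3$ lie on $a$ and are joined by a cap just above the box.
The braids which band moves can remove from under this cap form a subgroup.
It contains $x_3$, which produces only a kink.
It contains $[x_i,x_3]$ for $i=1,2$ by (\ref{pauli}), and hence $x_ix_3x_i^{-1}$.

It also contains $wx_3w^{-1}$, where $w=x_1x_2$.
After this braid is inserted, the strands $1,2$ form a band, and the strands $0,3$ with the cap form an unknotted arc.
The complement of the arc in the ball has fundamental group $\Z$, and the linking numbers with the band vanish.
So the core of the band is homotopic to a vertical arc in this complement.
Self-crossings straighten the band and leave an even number of full twists, which 4-moves remove.

Thus the subgroup contains
$$[x_1,[x_2,x_3]]=(wx_3w^{-1})(x_1x_3x_1^{-1})^{-1}x_3(x_2x_3x_2^{-1})^{-1},$$
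which proves (\ref{degenerate}).

Now let $a,b,u,v$ be the four strings.
Let the band formed by $a$ and $b$ pass twice through a smaller box, together with $u$ and $v$.
Let $w_1,w_2$ be the loops of $u$ around the two passages and $x$ its loop around $v$, and insert $[[x,w_1],w_2]$.

Regard each passage as a single strand.
Then $[w_1,w_2]$ and $[xw_1x^{-1},w_2]$ are Borromean braids on $u$ and the two passages, in suitable subdisks.
They are undone by crossing changes between the passages, that is, by self-crossings of the band.
Hence so is $[[x,w_1],w_2]$.
Expanding modulo $\Gamma_4$ gives
$$H(v,a\,|\,a,u)+H(v,a\,|\,b,u)+H(v,b\,|\,a,u)+H(v,b\,|\,b,u)=0 .$$
The outer terms vanish by (\ref{degenerate}).
By the Jacobi identity modulo $\Gamma_4$, the sum of the inner terms is $H(a,b\,|\,v,u)$.
This proves Step 1.

\medskip
{\it Step 2. For $k\ge3$, the $C_k$-move is a composite of band moves and $C_{k+1}$-moves.}

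Suppose this holds for $k$.
In the group of string links modulo band moves and $C_{k+2}$-moves, $b_k$ is then equal to a $C_{k+1}$-trivial element.
It is central by (H3), so $b_{k+1}=[b_k,x_{k+1}]$ is trivial in this group.

\medskip
{\it Step 3. There is a $k$ such that every $C_k$-move on a 4-string link is a composite of band moves.}

Let $\sigma$ be any 4-string link and $\pi$ the fundamental group of its complement.
Consider clasps added to $\sigma$ with fixed ends.
A finger is a band, so up to band moves the result depends only on the homotopy class of the path and on the parity of the twisting of the finger.

We claim that the path may also be changed, keeping the parity, by any conjugate of
\begin{equation}\label{relators}
x^4,\qquad [x,(xy)^2],\qquad [xy,\,g\,xy\,g^{-1}] .
\end{equation}
Here $g\in\pi$, and $x,y$ are arbitrary conjugates of meridians or their inverses.
To see this, drag the finger and the strands concerned into a box.
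The change is then the insertion of a braid in which the finger is a doubled strand, and this keeps the parity.
\begin{itemize}
\item For $x^4$, the strand goes four times around the two edges of the finger. This is removed by 4-moves, by (\ref{pauli}).
\item For $[x,(xy)^2]$, the braid is $[x_1,A_{12}^{-2}]$ with the strand $0$ doubled. This is removed by two 4-moves.
\item For the last word, $xy$ is the loop around a band of $\sigma$, which we take disjoint from the finger. Let this band pass twice through the box, along paths differing by $g$. The braid is a doubled Borromean braid, removed by self-crossings of this band.
\end{itemize}

Let $\bar\pi$ be the quotient of $\pi$ by the words (\ref{relators}).
In $\bar\pi$, every product $z=xy$ has abelian normal closure.
The relation $(x^{-1}z)^4=y^4=1$ says that a product of four conjugates of $z$ by powers of $x$ is trivial.
Since $z^2$ commutes with $x$, squaring gives $z^8=1$.

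The group $\pi$ is generated by finitely many meridians.
Hence the subgroup of $\bar\pi$ consisting of the words of even length is generated by finitely many elements $z$.
It is nilpotent by Fitting's theorem, and so it is a finite 2-group.
Therefore $\bar\pi$ is a finite 2-group.

Four meridians generate the abelianization of $\bar\pi$, so they generate $\bar\pi$.
The even subgroup is then generated by a bounded number of elements $z$.
This bounds its nilpotency class and its order independently of $\sigma$.
Thus $\Gamma_{k-1}\bar\pi=1$ for some $k\ge3$ independent of $\sigma$.

By (H1), a $C_k$-move on a 4-string link adds two opposite clasps whose paths differ by a $(k-1)$-fold commutator.
Let $\sigma$ be the string link with only the first clasp added.
Band moves change the path of the second clasp so that it cancels the first.
This proves Step 3.

\medskip
Finally, apply Step 2 repeatedly inside the box of a $C_3$-move until only band moves and $C_k$-moves remain, and then apply Step 3.
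\end{proof}

\subsection{Labels.}
Let $G=\pi_1(M)$.
A {\it label} is a component of the preimage of $L$ in the universal cover of $M$.
The strands of a box have labels, well defined up to the diagonal action of $G$.
By dragging strands along arcs, we can make a box with any prescribed labels, disjoint from any given trees.

For $k=1,2$, let $\mathcal{A}_k$ be the $\Z_2$-vector space with basis the $G$-orbits of unordered $(k+1)$-tuples of labels.
We write the basis elements as $\langle p,q\rangle$ and $\langle p,q,r\rangle$.
The homotopy class of a $C_k$-tree is determined by the labels of its leaves, and 4-moves remove $x_1^2$ and $[x_1,x_2]^2$.
By (H2), each $\xi\in\mathcal{A}_k$ therefore determines a link $L^\xi$, up to 4-moves and $C_{k+1}$-moves.
The class $\theta$ is a linear map $\mathcal{A}_1\to H_1(M,L;\Z_2)$.

\begin{lemma}\label{kernel}
The kernel of $\theta$ is spanned by the triangles $\langle p,q\rangle+\langle q,r\rangle+\langle p,r\rangle$.
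\end{lemma}

\begin{proof}
Triangles lie in the kernel.
A linear functional vanishing on all triangles has the form $\langle p,q\rangle\mapsto u(p)+u(q)$ for a function $u$ on labels.
Invariance under $G$ gives $u(gp)=u(p)+\chi(g)$ for a homomorphism $\chi:G\to\Z_2$.
The pair $(\chi,u)$ defines a double cover of $M$ with a section over $L$, that is, a class in $H^1(M,L;\Z_2)$.
The functional is the composite of $\theta$ with this class.
\end{proof}

For a knot representing $\kappa\in G$, the labels are the cosets in $G/\langle\kappa\rangle$.
We denote them by elements of $G$.

\begin{lemma}\label{algebra}
Let $G$ be a finitely generated group and $\kappa\in G$, with $\dim H_1(G;\Z_2)/\langle\kappa\rangle\le1$.
Let $y:(G/\langle\kappa\rangle)^3\to\Z_2$ be symmetric, invariant under $G$, and zero when two entries are equal.
If
$$y(q,p,r)+y(q,pa,r)+y(q,p,ra)+y(q,pa,ra)=0$$
for all $a,p,q,r\in G$, then $y=0$.
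\end{lemma}

\begin{proof}
Put
$$d_{a,b}(p,r)=y(1,p,r)+y(1,pa,r)+y(1,p,rb)+y(1,pa,rb).$$
Then $d_{a,a}=0$, $d_{\kappa,b}=0$, $y(1,a,b)=d_{a,b}(1,1)$, and
\begin{equation}\label{cocycle}
\begin{aligned}
d_{ab,c}(p,r)&=d_{a,c}(p,r)+d_{b,c}(pa,r),\\
d_{a,bc}(p,r)&=d_{a,b}(p,r)+d_{a,c}(p,rb).
\end{aligned}
\end{equation}
Expanding $d_{ab,ab}=0$ gives
\begin{equation}\label{swap}
d_{a,b}(p,ra)=d_{b,a}(pa,r).
\end{equation}
Replace $b$ by $bc$ and expand again.
This gives $d_{a,c}(p,rab)=d_{c,a}(pab,r)$.
Applying (\ref{swap}) to the right side and renaming $ra$ as $r$, we get
$$d_{a,c}(p,rb)=d_{a,c}(p\,aba^{-1},r).$$
Using this twice shows that $d_{a,c}(p,rbb')=d_{a,c}(p,rb'b)$.
Hence $d_{a,c}(p,r)$ depends only on the image $u$ of $pr$ in the abelianization of $G$.
We write it as $d_{a,c}(u)$.
By (\ref{swap}), $d_{a,c}=d_{c,a}$.

Symmetry and invariance give $y(1,a,c)=y(1,a^{-1},a^{-1}c)$.
By (\ref{cocycle}) this means
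$$d_{a,c}(1)=d_{a^{-1},c}(a^{-1})=d_{a,c}(a^{-2}).$$
Replacing $c$ by $bc$ gives $d_{a,c}(b)=d_{a,c}(ba^{-2})$ for all $b$.
Therefore
$$d_{a^4,c}(u)=\sum_{i=0}^3d_{a,c}(ua^i)=0 .$$

The elements $a$ with $d_{a,c}=0$ for all $c$ form a subgroup $N$.
It contains $\kappa$ and all fourth powers.
It also contains the second derived subgroup $G''$, because $a\mapsto d_{a,c}$ is additive on $G'$.

The quotient of $G$ by $G''$ and the fourth powers is a finitely generated solvable group of exponent dividing 4, hence a finite 2-group.
By the hypothesis and Burnside's basis theorem, it is generated by $\kappa$ and one further element $g$.
Thus $N$ and $g$ generate $G$.
Since $d$ is symmetric and $d_{g,g}=0$, it vanishes on all pairs of generators.
By (\ref{cocycle}), $d=0$, and so $y=0$.
\end{proof}

\medskip
{\noindent{\bf Proof of Theorem~\ref{knots}.}}
By Lemma~\ref{band}, no band move changes $X(M,K)$.
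Call $\rho\in\mathcal{A}_k$ {\it negligible} if, for every $\xi$, the knots $K^{\xi+\rho}$ and $K^\xi$ are related by band moves and $C_{k+1}$-moves.
These elements form a subspace.
In the following constructions we keep all boxes and bands away from the trees representing $\xi$.

The element $\langle p,p\rangle$ is negligible, being a crossing change at a kink.
The element $\langle p,p,q\rangle$ is negligible, being a Borromean braid under a cap.

Let $a,p,r\in G$.
Push one strand of $K$ toward another along an arc in the class $a$, creating a band.
Drag two parts of this band into a box along paths in the classes $p$ and $r$.
The strands $1,2,3,4$ of the box have labels $p,pa,r,ra$.
A self-crossing of the band inserts a braid equal to $A_{13}A_{14}A_{23}A_{24}$ modulo $\Gamma_2$.
Hence
$$\langle p,r\rangle+\langle pa,r\rangle+\langle p,ra\rangle+\langle pa,ra\rangle$$
is negligible.

Add a strand $0$ with label $q$ and insert $[x_1x_2,x_3x_4]$.
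This doubled Borromean braid is undone by self-crossings of the band.
Expanding it modulo $\Gamma_3$ shows that
$$\langle q,p,r\rangle+\langle q,pa,r\rangle+\langle q,p,ra\rangle+\langle q,pa,ra\rangle$$
is negligible.

By Lemma~\ref{algebra}, a functional on $\mathcal{A}_2$ which vanishes on negligible elements is zero.
So all of $\mathcal{A}_2$ is negligible.
By Proposition~\ref{c3}, every $C_2$-move on $K$ is a composite of band moves.
The same holds for every knot homotopic to $K$.

Now let $\phi$ be a functional on $\mathcal{A}_1$ which vanishes on negligible elements.
The function
$$y(p,q,r)=\phi(\langle p,q\rangle+\langle q,r\rangle+\langle p,r\rangle)$$
satisfies the hypotheses of Lemma~\ref{algebra}, so it is zero.
Thus all triangles are negligible.
By Lemma~\ref{kernel}, the class of $K^\xi$ modulo band moves depends only on $\theta(\xi)$.
This proves both parts.
\hfill$\Box$

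\section{Link surgery case.}
{\noindent{\bf Proof of Theorem~\ref{links}.}}
Call a braid {\it neutral} if inserting it, in any box whose strands lie on prescribed components, does not change the link surgery.
The neutral braids form a normal subgroup of the pure braid group.
We show that all 4-moves, all $C_2$-moves and all full twists on three strands are neutral.

In case (b), 4-moves and full twists are neutral by Lemmas~\ref{band} and \ref{triple}.
Then so is $[x_1,x_2]\equiv\tau^2$.

In case (a), call three strands {\it mixed} if one or two of them lie on $K_1$.
By Lemma~\ref{triple}, the full twist on mixed strands is neutral.
By Lemma~\ref{band}, so is a 4-move involving a strand of $K_1$.
Hence, by (\ref{pauli}), the $C_2$-move is neutral when exactly two of its strands lie on $K_1$.

Let $a,b,c$ be three strands, and bring in a fourth strand $e$ with $a,b,e$ mixed.
Place $e$ so that the triangle $abe$ meets the arc $ac$ only at $a$.
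Modulo neutral braids, $A_{ab}^{-1}$ is the product of $A_{ae}$ and $A_{be}$.
Also $A_{be}$ commutes with $A_{ac}$.
So the $C_2$-move $[A_{ab},A_{ac}]$ is neutral provided that the $C_2$-move on $a,c,e$ is neutral.
We apply this three times.
\begin{itemize}
\item If only $a$ lies on $K_1$, take $e$ on $K_1$.
\item If none of $a,b,c$ lies on $K_1$, take $e$ on $K_1$ and use the previous case.
\item If all three lie on $K_1$, take $e$ on $K_2$.
\end{itemize}
Thus all $C_2$-moves are neutral, and pure braids commute modulo neutral braids.

If none of $a,b,c$ lies on $K_1$, take $e$ on $K_1$.
If all of them do, take $e$ on $K_2$.
In both cases $A_{ae}$, $A_{be}$, $A_{ce}$ are involutions modulo neutral braids.
We have $A_{ab}\equiv A_{ae}A_{be}$, and likewise for the other two pairs.
Hence $A_{ab}^2$ and the full twist $A_{ab}A_{ac}A_{bc}$ are neutral.

It follows that $X(M,L^\xi)$ is well defined for $\xi\in\mathcal{A}_1$.
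Adding a triangle to $\xi$ amounts to inserting a full twist on three strands.
Lemma~\ref{kernel} finishes the proof.
\hfill$\Box$

\medskip
We now show how $\theta$ is detected.
A closed surface $\Phi$ in a spin 3-manifold inherits a $\mathrm{Pin}^-$ structure.
Its quadratic enhancement $q:H_1(\Phi;\Z_2)\to\Z_4$ takes the value $0$ or $2$ on a two-sided curve, according as the surface framing of the curve is bounding or not.
The Brown invariant $\Br(\Phi)\in\Z_8$ of $q$ is additive and is a $\mathrm{Pin}^-$ bordism invariant.
It is $\pm1$ for a projective plane, and it is $4$ for a torus with $q=2$ on a basis.
See \cite{KT} for these facts.

Let $Z$ be a compact spin 4-manifold, $t\in H^1(Z;\Z)$ and $\zeta\in H_3(Z;\Z_2)=H^1(Z,\partial Z;\Z_2)$.
Take a cooriented hypersurface dual to $t$, and in it a closed surface dual to $\zeta$.
Different choices give $\mathrm{Pin}^-$ bordant surfaces, so we obtain an invariant $\Br(Z,t,\zeta)$.

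The manifold $Z(M,L)$ is $E(L)\times S^1$ with 2-handles of framings $\pm1$ attached along meridians.
A spin structure extends over these handles exactly when it is non-bounding on every meridian with the product framing.
We call such a spin structure on $E(L)$ {\it odd}.
If $t$ is the class of the $S^1$ factor and $\zeta=[\Phi\times S^1]$, then $\Br(Z(M,L),t,\zeta)=\Br(\Phi)$.

\begin{proposition}\label{brown}
Let $L'$ be obtained from $L$ by crossing changes along $f_1,\dots,f_s$.
Let $E(L)$ and $E(L')$ carry odd spin structures which agree away from these arcs.
Every closed surface $\Phi\subset E(L)$ can be tubed along $L'$ to a closed surface $\Phi'\subset E(L')$ with
$$\Br(\Phi')=\Br(\Phi)+4\,(\Phi\cdot\theta).$$
\end{proposition}

\begin{proof}
Regard each crossing change as a clasp with path $f_j$, transverse to $\Phi$.
At each point of $\Phi\cap f_j$ the finger pierces $\Phi$ twice.
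Remove these two points by a tube which follows $L'$ around the tip of the finger.
If $f_j$ meets $\Phi$ several times, use nested tubes.

Each tube adds a torus summand with a basis of two curves.
One is a meridian of the finger strand.
The other runs along the inner side of the tube and is isotopic, as a framed curve, to a meridian of the clasped strand.
Both have $q=2$.
So each point of $\Phi\cap f_j$ adds $4$ to the Brown invariant.
\end{proof}

{\noindent{\bf Proof of Theorem~\ref{sharp}.}}
In both parts $H^1(Z(M,L);\Z)$ is infinite cyclic, generated by $t$.

(1) If the parities agree, then $\theta=0$, and Theorems~\ref{knots} and \ref{links} give the diffeomorphism.

For the converse, note that $E(L)$ has exactly one odd spin structure.
Let $\Phi=\partial\nu(K_i)$.
Then $\zeta=[\Phi\times S^1]$ is the class of the $i$-th boundary component, and $\Br(\Phi)\in\{0,4\}$.
This value does not depend on the orientation or the spin structure of $Z(M,L)$, or on the sign of $t$.
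So it is preserved by any diffeomorphism which keeps the numbering.
The surface $\Phi'$ is homologous to $\partial\nu(K_i')$, and $\Phi\cdot\theta=p_i(L')-p_i(L)$.
By Proposition~\ref{brown} the parities agree.

(2) By Theorem~\ref{knots} there are at most two types.
For a null-homotopic knot $K$, the group $H_3(Z(\mathbb{R}P^3,K);\Z_2)$ has a single nonzero element $\zeta$.
For the unknot it is represented by $\mathbb{R}P^2\times S^1$, so $\Br=\pm1$ for all orientations, spin structures and signs of $t$.
After one crossing change along a homologically essential arc, Proposition~\ref{brown} gives $\Br=\pm3$ for all such choices.
These two manifolds are not diffeomorphic.
\hfill$\Box$

\section{Scharlemann's manifolds.}
{\noindent{\bf Proof of Theorem~\ref{scha}.}}
Let $P$ be the surgery of $T^2\times D^2$ along the circle $\alpha\times\{0\}$ with the non-product framing.
This is Montesinos' twin \cite{Mo}.
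The piece $D^2\times S^2$ is glued by a loop of rotations of $S^2$.
The two disks over the poles of the rotation have framings $1$ and $-1$, and product annuli extend them to $\partial P$.
So $P$ contains an opposite pair for $\alpha$.

The following automorphisms of $\partial P$ fix $\beta$ and extend over $P$:
\begin{itemize}
\item $\lambda\mapsto\lambda+\alpha$, by Lemma~\ref{gompf};
\item $\alpha\mapsto\alpha+2\lambda$, since the map $(x,y,z)\mapsto(x,y,e^{2ix}z)$ of $T^2\times D^2$ fixes the circle and changes its framing by two twists;
\item the reflections $\alpha\mapsto-\alpha$ and $\lambda\mapsto-\lambda$.
\end{itemize}
They generate all automorphisms of $\Z\alpha\oplus\Z\lambda$ which fix $\alpha$ modulo 2.

Let $E=Y-\nu(\gamma)$, with meridian $m$.
Glue $E\times S^1$ to $P$, sending $S^1$ to $\beta$ and $H_1(\partial E)$ onto $\Z\alpha\oplus\Z\lambda$.
The result depends only on the nonzero class $o\in H_1(\partial E;\Z_2)$ which is sent to $\alpha$.
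We obtain three manifolds $S(E,o)$.

If $o\ne m$, we may send $m$ to $\lambda$.
Then $S(E,o)$ is a surgery of $Y\times S^1$ along $\gamma$.
The two such classes $o$ give the two framings, hence $B^0(Y,\gamma)$ and $B^1(Y,\gamma)$.
This pair depends only on the homotopy class of $\gamma$, since homotopic circles in a 4-manifold are isotopic.

If $o=m$, we may send $m$ to $\alpha$.
Then $S(E,o)=X(Y,\gamma)$ with $X-\nu(T)=P$.
By Theorem~\ref{knots}, this too depends only on the homotopy class of $\gamma$, provided that $H_1(Y,\gamma;\Z_2)=0$.

A Dehn surgery on $\gamma$ does not change $E$.
The condition $H_1(Y,\gamma;\Z_2)=H_1(E,\partial E;\Z_2)=0$ is preserved by both kinds of steps, and it holds for the unknot.
So the three manifolds of an elementary pair are those of the solid torus.

For the solid torus, each $o$ differs from the class of some slope whose filling is $S^3$.
Hence each $S(E,o)$ is a surgery of $S^3\times S^1$ along a null-homotopic circle.
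It is therefore the connected sum of $S^3\times S^1$ with an $S^2$-bundle over $S^2$.
\hfill$\Box$

\medskip
We close with two questions.

\begin{question}\label{q1}
Does Theorem~\ref{links} hold for $n=1$ with only an opposite pair, when $\dim H_1(M,K;\Z_2)\ge2$?
\end{question}

\begin{question}
Is $(Y,\gamma)$ elementary whenever $\gamma$ normally generates $\pi_1(Y)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{A1} S. Akbulut, {\it Scharlemann's manifold is standard}, Ann. of Math. 149 (1999), 497--510.
\bibitem{A2} S. Akbulut, {\it Variations on Fintushel--Stern knot surgery on 4-manifolds}, arXiv:math/0201156.
\bibitem{A3} S. Akbulut, {\it Knot surgery and Scharlemann manifolds}, arXiv:1011.6274.
\bibitem{FS} R. Fintushel and R. Stern, {\it Knots, links, and 4-manifolds}, Invent. Math. 134 (1998), 363--400.
\bibitem{FK} M. Freedman and V. Krushkal, {\it Engel relations in 4-manifold topology}, Forum Math. Sigma 4 (2016), e22.
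\bibitem{G} R. Gompf, {\it More Cappell--Shaneson spheres are standard}, Algebr. Geom. Topol. 10 (2010), 1665--1681.
\bibitem{H} K. Habiro, {\it Claspers and finite type invariants of links}, Geom. Topol. 4 (2000), 1--83.
\bibitem{KT} R. Kirby and L. Taylor, {\it Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. 151 (1990), 177--242.
\bibitem{Mi} J. Milnor, {\it Link groups}, Ann. of Math. 59 (1954), 177--195.
\bibitem{Mo} J. M. Montesinos, {\it On twins in the four-sphere I}, Quart. J. Math. Oxford 34 (1983), 171--199.
\bibitem{NS} P. Naylor and H. Schwartz, {\it Gluck twisting roll spun knots}, arXiv:2009.05703.
\bibitem{Sc} M. Scharlemann, {\it Constructing strange manifolds with the dodecahedral space}, Duke Math. J. 43 (1976), 33--40.
\bibitem{T} M. Tange, {\it The link surgery of $S^2\times S^2$ and Scharlemann's manifolds}, arXiv:1011.5308.
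\end{thebibliography}

\end{document}
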